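\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assu}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Bs}{\mathcal{B}}
\newcommand{\Ls}{\mathcal{L}}
\newcommand{\Ns}{\mathcal{N}}
\newcommand{\Rs}{\mathcal{R}}

\title[Two-type coalescence and limit cycles]{Two-type coalescence, limit cycles and the Goremykina--Vasseur--Serbyn renormalization group}
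\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a line divided into alternating insulating and thermal blocks, in which the shortest block repeatedly merges with its two neighbours. The length of the absorbed block is weighted by $\alpha$ if it is thermal and by $1/\alpha$ if it is insulating. Goremykina, Vasseur and Serbyn proposed the resulting pair of coagulation equations as a renormalization group for the many-body localization transition. They argued that the transition is governed by a self-similar fixed point, and conjectured that it becomes of Kosterlitz--Thouless type as $\alpha\to0$.

We disprove this conjecture for their equations and determine the critical behaviour for small $\alpha$. For a class of initial conditions containing theirs, there is a single critical point. The critical solution converges to a limit cycle, along which lengths grow by a factor asymptotic to $1/(2\alpha)$ per period. The correlation length diverges as a power, with an exponent asymptotic to $\log_2(1/\alpha)$.
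\end{abstract}

\maketitle

\noindent{\slshape\bfseries MSC 2020.} Primary: 82B28; 82C22. Secondary: 60K05; 45K05; 37L15.

\smallskip
\noindent{\slshape\bfseries Keywords.} Min-driven coalescence; coagulation equations; strong-disorder renormalization; limit cycle; many-body localization.

\section{Introduction}
In a min-driven coalescence process, the shortest interval of a partition of the line is repeatedly merged with its neighbours. Such processes describe the slow coarsening of one-dimensional domain patterns \cite{RB,BD}. They also serve as renormalization groups for disordered chains, the shortest length playing the role of the cutoff \cite{Fisher}. Since independent lengths stay independent, the dynamics reduces to coagulation equations for their laws.

When all intervals have the same law, the long-time behaviour is well understood. Gallay and Mielke \cite{GM} linearized the equation and proved convergence to a self-similar profile; see \cite{MNP,FMRT} for extensions. With two alternating types, either type may take over, and a phase transition appears. Balister, Bollob\'as, Lee and Narayanan \cite{BBLN} gave sufficient conditions for one type to win when the merging rule is symmetric. Zhang, Zhao, Devakul and Huse \cite{ZZDH} used the same symmetric rule as a simplified version of the renormalization schemes \cite{VHA,PVP} for the many-body localization (MBL) transition.

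Goremykina, Vasseur and Serbyn \cite{GVS} removed the symmetry between the two phases by means of a parameter $\alpha\le1$. They identified the MBL transition with the limit $\alpha\to0$, and conjectured that in this limit it is described by flow equations of Kosterlitz--Thouless type. This scenario was developed in \cite{DGPSV,MH}. For a different renormalization scheme, Morningstar, Huse and Imbrie \cite{MHI} later derived a modified two-parameter flow. We are not aware of any rigorous analysis of the transition in the equations of \cite{GVS} with $\alpha<1$.

In this work we carry out such an analysis for small $\alpha$, and the outcome differs from the prediction. The insulating phase shrinks linearly with $\alpha$, and the critical solution does not converge to any fixed point. It converges instead to a cycle, which is periodic in the logarithm of the cutoff. The reason is a delay. A thermal block created at cutoff $t$ has length at least $t/\alpha$, so it cannot be removed until the cutoff has grown by a factor $1/\alpha$. Thermal blocks therefore come in well separated generations, and the natural renormalization group is the discrete map from one generation to the next.

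Our results concern the equations of \cite{GVS}, and make no claim about quantum spin chains themselves. They hold below a threshold for $\alpha$ which we do not compute. It would be interesting to locate the value of $\alpha$ at which the oscillations set in.

The paper is structured as follows. Section~\ref{sec:model} presents the model, the conjecture and our results. Section~\ref{sec:crit} gives criteria for the two phases. Section~\ref{sec:gen} shows that the evolution over one generation converges to an explicit map, which is studied in Section~\ref{sec:limit}. The main theorems are proved in Section~\ref{sec:proofs}.

\section{Model and main results}\label{sec:model}
For an integrable function $g$ on $[0,\infty)$, we write $\bar g(x)\coloneqq\int_x^\infty g$ for its tail and $\hat g(q)\coloneqq\int e^{-qx}g(x)\,\dd x$ for its Laplace transform. Convolution is denoted by $*$.

\subsection{The model}
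Fix $\alpha\in(0,1]$. The line is divided into blocks which are alternately insulating and thermal. The cutoff $t$ plays the role of time, and at time $t$ the blocks of length $t$ are removed.
\begin{enumerate}
\item A thermal block of length $t$, with neighbours of lengths $x$ and $y$, forms with them an insulating block of length $x+\alpha t+y$.
\item An insulating block of length $t$, with neighbours of lengths $x$ and $y$, forms with them a thermal block of length $x+t/\alpha+y$.
\end{enumerate}
Let $I_t$ and $T_t$ be the probability densities of the two kinds of lengths, supported on $[t,\infty)$. The removal rates are $\rho(t)\coloneqq I_t(t)$ and $\sigma(t)\coloneqq T_t(t)$. In unscaled variables, the flow equations \cite[Eq.~(2)]{GVS} read
\begin{equation}\label{RG}
\begin{aligned}
\partial_tI_t&=(\rho-\sigma)I_t+\sigma\,\delta_{\alpha t}*I_t*I_t,\\
\partial_tT_t&=(\sigma-\rho)T_t+\rho\,\delta_{t/\alpha}*T_t*T_t,
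\end{aligned}\qquad\text{on }\{x>t\}.
\end{equation}
If $(I_t,T_t)$ is a solution and $\tau>0$, then its \emph{dilate} $(\tau I_{\tau t}(\tau x),\tau T_{\tau t}(\tau x))$ is also a solution. A \emph{fixed point} is a solution equal to all its dilates.

Throughout the paper, an exponent $p\in(1,2]$ is fixed.
\begin{assu}\label{assu}
The initial condition, at time $1$, is
\[
I_1(x)=\gamma e^{-\gamma(x-1)},\qquad T_1(x)=\psi(x),\qquad x\ge1.
\]
Here $\gamma>0$, and $\psi$ is a probability density with unbounded support and $\int x^p\psi(x)\,\dd x<\infty$.
\end{assu}
We regard $\psi$ as fixed and $\gamma$ as the control parameter. The solution exists for all times and is unique, by the method of steps. Indeed, blocks created at time $t$ are longer than $2t$. Thus on $[t_0,2t_0]$ the functions $w_I\coloneqq\exp(-\int_{t_0}^t\rho)$ and $w_T\coloneqq\exp(-\int_{t_0}^t\sigma)$ solve the linear system
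\begin{equation}\label{steps}
w_I'=-I_{t_0}(t)\,w_T,\qquad w_T'=-T_{t_0}(t)\,w_I .
\end{equation}
They stay positive because the supports are unbounded. Once $\rho$ and $\sigma$ are known, \eqref{RG} determines the densities by induction on the length. Integration in $x$ shows that their total masses stay equal to $1$ and that their means $m_I(t)$ and $m_T(t)$ stay finite.

\begin{definition}[Phases]
The \emph{thermal fraction} is $\vartheta\coloneqq\alpha m_T/(m_I+\alpha m_T)$. A solution is \emph{insulating} if $\vartheta(t)\to0$, and \emph{thermal} if $\vartheta(t)\to1$, as $t\to\infty$.
\end{definition}
The weights in $\vartheta$ are those of the total length conserved by the two merging rules.

\subsection{The Kosterlitz--Thouless conjecture}
The analysis in \cite{GVS} starts from a fixed point with $t\rho(t)=\alpha/(1+\alpha)$, whose thermal density tends to the power law $tx^{-2}$ as $\alpha\to0$. Numerical diagonalization gave a single relevant direction, and the correlation length exponent was predicted to be $\nu\approx\log(1+1/\alpha)$. The authors then inserted into \eqref{RG} the ansatz
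\begin{equation}\label{ansatz}
I_t(x)=\frac{\gamma_t}{t}e^{-\gamma_t(x/t-1)},\qquad T_t(x)=\frac{1+\kappa_t}{t}\Big(\frac xt\Big)^{-2-\kappa_t},
\end{equation}
and arrived at the following statement \cite[Eqs.~(3) and (4)]{GVS}.

\begin{conj}[Goremykina, Vasseur and Serbyn]
In the limit $\alpha\to0$, the critical behaviour is captured, for small $\gamma_t$, by
\begin{equation}\label{KT}
t\,\partial_t\gamma_t=-\gamma_t\kappa_t,\qquad t\,\partial_t\kappa_t=-\gamma_t(1+\kappa_t).
\end{equation}
\end{conj}
According to \eqref{KT}, the solution is insulating when $\kappa_1>0$ and $\gamma_1<\kappa_1-\log(1+\kappa_1)$. The critical solution tends to the power law above, and the correlation length diverges like $\exp(c\,d^{-1/2})$ at distance $d$ from the critical curve. Note that \eqref{ansatz} at $t=1$ satisfies Assumption~\ref{assu} whenever $p<1+\kappa_1$.

\subsection{The limiting recursion}
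Let us explain informally what happens instead. Suppose that thermal blocks are sparse, with density $n(t)$ per unit length. Two of them merge when their distance equals the cutoff, which happens at rate $n(t)^2$ per unit length, and the new block lives until about time $t/\alpha$. Hence $n(t/\alpha)\approx\int_t^\infty n^2$. After rescaling, successive generations are described by
\begin{equation}\label{rec}
N_1(x)\coloneqq\int_{x\vee1}^\infty\bar\psi(y)^2\,\dd y,\qquad N_{j+1}(x)\coloneqq\int_x^\infty N_j(y)^2\,\dd y .
\end{equation}
The stationary solution $1/x$ of this recursion corresponds to the fixed point of \cite{GVS}. However, the recursion also sends $4ce^{-cx}$ to $8ce^{-2cx}$, and it is this second family that attracts our initial conditions. We will see that
\[
c_\psi\coloneqq\lim_{j\to\infty}N_j(0)^{-1/2^j}
\]
exists in $(0,\infty)$.

\subsection{Main results}
We first describe the object that replaces the fixed point.

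\begin{theorem}[Limit cycle]\label{thm:cycle}
For all sufficiently small $\alpha$, there exist $\Lambda_\alpha>1$ and a solution $(I^*_t,T^*_t)_{t>0}$ of \eqref{RG} which is equal to its dilate by $\Lambda_\alpha$. As $\alpha\to0$, we have $2\alpha\Lambda_\alpha\to1$ and, for every $t>0$,
\[
\frac{t\rho^*(t)}{\alpha}\to4te^{-t},\qquad T_t^*(x)\to e^{-(x-t)}\one_{\{x>t\}}\quad\text{in }L^1 .
\]
In particular, this solution is not a fixed point when $\alpha$ is small.
\end{theorem}

Along the cycle, the ratio $m_T/m_I$ stays of order $\alpha$. We define the \emph{correlation length} as the cutoff at which the flow leaves this regime:
\[
\xi(\gamma)\coloneqq\inf\big\{t\ge1:\ m_T(t)/m_I(t)\notin[\alpha/K,K\alpha]\big\}.
\]
Here $K$ is any sufficiently large constant, chosen depending on $\psi$ but not on $\alpha$.

\begin{theorem}[Phase transition]\label{thm:main}
There are exponents $\nu_\alpha$, with $\nu_\alpha/\log_2(1/\alpha)\to1$ as $\alpha\to0$, such that the following holds. Let $\psi$ be as in Assumption~\ref{assu}. For all sufficiently small $\alpha$, there exists $\gamma_c(\alpha)>0$ with these properties.
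\begin{enumerate}[label=\textup{(\roman*)}]
\item The solution is insulating if $\gamma<\gamma_c$, and thermal if $\gamma>\gamma_c$.
\item If $\gamma=\gamma_c$, there is $\tau>0$ such that the dilates of the solution by $\tau\Lambda_\alpha^j$ converge to $(I_t^*,T_t^*)$ in $L^1$ as $j\to\infty$, for every $t>0$.
\item As $\gamma\to\gamma_c$, the product $\xi(\gamma)\,|\gamma-\gamma_c|^{\nu_\alpha}$ stays between two positive constants.
\item As $\alpha\to0$, we have $\gamma_c(\alpha)/\alpha\to c_\psi$.
\end{enumerate}
\end{theorem}
The cycle and the exponent are universal, in the sense that they do not depend on $\psi$. The threshold for $\alpha$ may depend on $\psi$ and $K$.

Theorem~\ref{thm:main} disproves the conjecture. By (i) and (iv), every initial condition \eqref{ansatz} with $\gamma_1,\kappa_1>0$ is thermal for small $\alpha$, whereas \eqref{KT} declares an open set of them insulating. By (ii), the transition that does take place, at $\gamma$ of order $\alpha$, is not governed by the fixed point. By (iii), its exponent exceeds the predicted one by the asymptotic factor $1/\log2$.

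\begin{remark}[Order of limits]\label{rem:order}
The conjecture also fails if $\alpha\to0$ is taken at fixed cutoff. On its insulating side, \eqref{KT} gives $t\sigma(t)=1+\kappa_t>1$ for all $t$. In contrast, the proof of Lemma~\ref{lem:large} shows that for fixed $\gamma$ the integral $\int_1^{1/\alpha}\sigma$ stays bounded as $\alpha\to0$.
\end{remark}

\begin{remark}
A formal computation, which we do not use, indicates what goes wrong with the fixed point. Linearized at $1/x$, the recursion \eqref{rec} multiplies $x^{z-1}$ by $2/(1-z)$. The growth exponents should therefore solve $(1-z)\alpha^{-z}=2$ approximately. This equation has of the order of $\log(1/\alpha)$ roots with positive real part.
\end{remark}

\subsection{Proof strategy for the main results}
The proofs have three components.
\begin{enumerate}
\item We replace $I_t$ by a renewal density, which is nearly constant. This turns \eqref{RG} into a polynomial system and yields criteria for both phases (Section~\ref{sec:crit}).
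\item We show that the evolution over one generation converges to the map in \eqref{rec}. The estimates hold for complex data, so derivatives converge as well (Section~\ref{sec:gen}).
\item We show that the critical orbits of this map converge to exponentials, where the map has one expanding and one neutral direction (Section~\ref{sec:limit}).
\end{enumerate}
The neutral direction comes from dilations. The theorems then follow by a Lyapunov--Schmidt reduction and an argument with invariant cones, both standard tools of hyperbolic dynamics.

\section{The renewal density and criteria for the two phases}\label{sec:crit}

\subsection{Elementary estimates}
From \eqref{RG} we obtain
\begin{equation}\label{means}
m_I'=\rho(m_I-t)+\sigma(m_I+\alpha t),\qquad (m_I+\alpha m_T)'=(\rho+\sigma)(m_I+\alpha m_T).
\end{equation}
A new block is longer than each of the neighbours it contains, so $\partial_t\bar T_t(x)\ge\sigma\bar T_t(x)$ for $t\le x$. Since $\bar T_x(x)=1$, and since the same argument applies to $I$,
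\begin{equation}\label{hazard}
\int_t^x\sigma\le-\log\bar T_t(x),\qquad\int_t^x\rho\le-\log\bar I_t(x).
\end{equation}
Every thermal block created after time $t_0$ is longer than $t_0/\alpha$. Thus, for $t_0\le t\le t_0/\alpha$, the fraction $\pi(t)\coloneqq\bar T_t(t_0/\alpha)$ satisfies
\begin{equation}\label{long}
\pi'=\sigma\pi+\rho(1-\pi),\qquad\text{and hence}\qquad\pi(t)\ge1-\exp\Big(-\int_{t_0}^t\rho\Big).
\end{equation}

\begin{lemma}\label{lem:basic}
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\int^\infty\sigma<\infty$, the solution is thermal. If $\int^\infty\rho<\infty$, it is insulating.
\item For every $\pi_0\in(0,1)$ there is $C(\pi_0)$, independent of $\alpha$, with the following property. If $\bar T_{t_0}(x_0)\ge\pi_0$ for some $t_0$ and some $x_0\ge C(\pi_0)m_I(t_0)$, then the solution is thermal.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\Sigma(t)\coloneqq\int_{t_0}^t\sigma$ and $w(t)\coloneqq\exp(-\int_{t_0}^t\rho)$. By \eqref{means} and $m_I\ge t$, the function $y\coloneqq wm_I+\int_{t_0}^tr\rho(r)w(r)\,\dd r$ satisfies $y'\le(1+\alpha)\sigma y$. Integration by parts gives $y\ge\int_{t_0}^tw$. Therefore
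\begin{equation}\label{wbound}
\max\Big\{w(t)m_I(t),\ \int_{t_0}^tw\Big\}\le m_I(t_0)\,e^{(1+\alpha)\Sigma(t)} .
\end{equation}

(a) If $\Sigma$ is bounded, then the nonincreasing function $w$ is integrable. By \eqref{hazard} we have $w(t)\bar I_t(x)\le w(x)$ for $x\ge t$, so $w(t)m_I(t)\le tw(t)+\int_t^\infty w\to0$. By \eqref{means}, $1-\vartheta$ is a constant multiple of $e^{-\Sigma}wm_I$, so the solution is thermal. The second claim follows by exchanging the types and replacing $\alpha$ by $1/\alpha$.

(b) Take $C(\pi_0)\ge2$, so that $x_0\ge2t_0$. Since $\hat T_t(q)\le e^{-qt}$, equation \eqref{RG} gives $\partial_t\hat T_t\le-\rho\hat T_t(1-\hat T_t)$. For $q\le1/x_0$ it follows that
\[
\hat T_t(q)\le\frac{w(t)}{1-\hat T_{t_0}(q)}\le\frac{2w(t)}{\pi_0qx_0}.
\]
Let $x_i\coloneqq2^ix_0$ and $d_i\coloneqq1-\bar T_{x_i}(2x_i)$. Taking $q=1/(2x_i)$, we get
\[
d_i\le e\,\hat T_{x_i}(q)\le\frac{8e}{\pi_0x_0}\int_{x_i/2}^{x_i}w .
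\]
We claim that $\Sigma(x_k)\le1+\log(1/\pi_0)$ for all $k$. By \eqref{hazard}, $\Sigma(x_0)\le\log(1/\pi_0)$. If the claim holds for $k$, then \eqref{wbound} gives $\sum_{i\le k}d_i\le1/2$, provided $C(\pi_0)$ is large. Using \eqref{hazard} again, we obtain $\Sigma(x_{k+1})\le\log(1/\pi_0)+2\sum_{i\le k}d_i$. This proves the claim, and (a) applies.
\end{proof}

\subsection{A polynomial system}
Set
\[
n\coloneqq\frac1{m_I+\alpha t},\qquad\chi\coloneqq\frac\rho n,\qquad\ell\coloneqq(1+\alpha)t,\qquad\omega\coloneqq n(\rho\ell-\alpha).
\]
By \eqref{means}, $n$ is decreasing and $n'=(\omega-\rho-\sigma)n$. Our new unknowns are
\[
f_t\coloneqq nT_t,\qquad X_t\coloneqq\frac1n\sum_{k\ge1}\delta_{(k-1)\alpha t}*I_t^{*k}.
\]
Up to a shift, $X_t$ is a normalized renewal density, and $X_t(t)=\chi(t)$. As is classical for these models \cite{RB,GM,GVS}, the Laplace transform solves a Riccati equation:
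\[
\partial_t\hat I=-\rho e^{-qt}+(\rho-\sigma)\hat I+\sigma e^{-q\alpha t}\hat I^2 .
\]
Differentiating the identity $1/(n\hat X)=1/\hat I-e^{-q\alpha t}$, we find that $\sigma$ cancels:
\begin{equation}\label{Xhat}
\partial_t\hat X=-\chi e^{-qt}+(2\rho-\omega)\hat X-2\rho e^{-q\ell}\hat X+ne^{-q\alpha t}\big[\rho(1-e^{-q\ell})-\alpha q\big]\hat X^2 .
\end{equation}

We look for $X_t$ in the form $X_t=1-\bar\mu_t$ on $[t,\infty)$, with $\mu_t$ supported on $[t,\infty)$. The derivative of $X_t$ is then the measure $D_t\coloneqq\chi\delta_t+\mu_t$, of total mass $1$. This leads to the following system on $\{x>t\}$:
\begin{equation}\label{sys}
\begin{aligned}
\partial_tf&=(\omega-2\rho)f+\chi\,\delta_{t/\alpha}*f*f,\\
\partial_t\mu&=(2\rho-\omega)\mu-2\rho\,\delta_\ell*D+n\,\delta_{\alpha t}*(\rho\one_{[0,\ell]}-\alpha\delta_0)*D*D .
\end{aligned}
\end{equation}
It is closed by the relations $n=\int f$, $\chi=1-\int\mu$, $\rho=n\chi$ and $\omega=n(\rho\ell-\alpha)$.

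We read \eqref{sys} in integrated form and allow complex values, with $f\in L^1$ and
\[
M(t)\coloneqq\int x|\mu_t(x)|\,\dd x<\infty .
\]
The only atom on the right-hand side is at $(2+\alpha)t$. It moves at constant speed, so its time integral is a function. The right-hand side is a polynomial in $(f,\mu)$, with coefficients that are locally bounded in the corresponding total variation norms. Picard iteration therefore gives a unique local solution. It is continuous in $t$, holomorphic in the initial data, and can be continued as long as the norms stay bounded. The same holds with the weight $(1+x)^p$ on $f$.

We call a solution of \eqref{RG} \emph{regular at time $t$} if $X_t=1-\bar\mu_t$ on $[t,\infty)$, with $M(t)\le t/4$. In that case $|\chi(t)-1|\le1/4$.

\begin{lemma}\label{lem:ident}
If a solution of \eqref{RG} is regular at $t_0$, then the solution of \eqref{sys} started from $(f_{t_0},\mu_{t_0})$ gives $f_t$ and $X_t$ for as long as it exists.
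\end{lemma}

\begin{proof}
The function $nT_t$ satisfies the first equation of \eqref{sys}. Conversely, take a solution of \eqref{sys} and integrate the second equation over $(x,\infty)$. Its last term has total mass $\omega$, and we find that $(1-\bar\mu_t)\one_{[t,\infty)}$ satisfies \eqref{Xhat}. It remains to show that the first equation of \eqref{sys} and \eqref{Xhat} determine the pair $(f,X)$.

Let $W\coloneqq\exp\int_{t_0}^t(\omega-2\rho)$. For $t\le x<2t_0$ the convolution terms vanish, so $f_t(x)=Wf_{t_0}(x)$ and $X_t(x)=X_{t_0}(x)/W$. Thus on $[t_0,2t_0]$ the pair $(W,n)$ solves the closed system
\[
W'=(\omega-2\rho)W,\qquad n'=(\omega-\rho)n-Wf_{t_0}(t),\qquad\text{where }\chi=X_{t_0}(t)/W .
\]
This determines all the coefficients. For each $q>0$, the transforms $\hat f_t(q)$ and $\hat X_t(q)$ then solve scalar Riccati equations, so they are determined as well. We repeat the argument on the following dyadic intervals.
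\end{proof}

Under Assumption~\ref{assu}, with $\ell=1+\alpha$, a computation of Laplace transforms gives
\begin{equation}\label{init}
f_1=\frac{\gamma}{1+\gamma\ell}\,\psi,\qquad D_1=(1+\gamma\ell)\,\delta_1*\sum_{k\ge0}(-\gamma\one_{[0,\ell]})^{*k}\qquad\text{for }\gamma<1/4 .
\end{equation}
These data are holomorphic in $\gamma$ for $|\gamma|<1/4$, and $M(1)=O(|\gamma|)$.

\begin{lemma}[Propagation of regularity]\label{lem:reg}
There is an absolute constant $C_0\ge2$ such that every complex solution of \eqref{sys} satisfies
\begin{equation}\label{Mbound}
M(t)\le M(t_0)+C_0\int_{t_0}^tr|n(r)|\,\dd r
\end{equation}
as long as $M(t)\le t/2$ and $t|n(t)|\le1$. In particular, put $\eps_0\coloneqq1/(4C_0)$. A solution of \eqref{RG} that is regular at $t_0$ stays regular as long as $tn(t)\le\eps_0$.
\end{lemma}

\begin{proof}
Under the stated bounds, $|\rho|+|\omega|\le C|n|$, and the measure $|D|$ has mass at most $2$ and first moment at most $2t$. Every term in the equation for $\mu$ therefore has absolute first moment at most $Ct|n|$. Restriction to $\{x>t\}$ can only decrease $M$, so \eqref{Mbound} follows. If $M(t_0)\le t_0/4$ and $tn\le\eps_0$, then \eqref{Mbound} gives $M(t)\le t/4$. The last claim follows by continuation and Lemma~\ref{lem:ident}.
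\end{proof}

\subsection{Criteria at small \texorpdfstring{$\alpha$}{alpha}}

\begin{lemma}\label{lem:phases}
Let $\alpha$ be smaller than a suitable absolute constant, and let a solution of \eqref{RG} be regular at $t_0$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $n(t_0)m_T(t_0)\le\alpha/16$, the solution is insulating.
\item If $2t_0n(t_0)<\eps_0$, and $tn(t)\ge64\alpha$ for some $t\ge2t_0$, the solution is thermal.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $L\coloneqq n(m_I+\alpha m_T)=1+\alpha n(m_T-t)$. Then $L\ge1$ and $(\log L)'=\omega$. As long as $tn\le\alpha/8$, the solution is regular, so $\rho\ell\le\alpha/2$ and $\omega\le-\alpha n/2$. During this time,
\[
\int_{t_0}^tn\le\frac2\alpha\log L(t_0)\le2n(t_0)\big(m_T(t_0)-t_0\big).
\]
Since $n$ is decreasing, this gives $tn(t)\le t_0n(t_0)+\int_{t_0}^tn<\alpha/8$. The bound therefore persists forever. Hence $\int^\infty\rho<\infty$, and Lemma~\ref{lem:basic}(a) applies.

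(b) Put $y(t)\coloneqq tn(t)$, and let $t_*>2t_0$ be the first time after $t_0$ at which $y=\eps_0$. The solution is regular up to $t_*$. Suppose that $t_*<\infty$. Then $\int_{t_*/2}^{t_*}\rho\ge3\eps_0/8$, so \eqref{long} gives $\bar T_{t_*}(t_*/(2\alpha))\ge1-e^{-3\eps_0/8}$. Moreover $m_I(t_*)\le t_*/\eps_0$. For small $\alpha$, Lemma~\ref{lem:basic}(b) shows that the solution is thermal.

It remains to exclude $t_*=\infty$. Suppose that this holds. Fix $t\ge2t_0$ and $x\coloneqq t/(2\alpha)$, and let $H(r)\coloneqq n(r)\bar T_r(x)$ for $t/2\le r\le x$. By \eqref{long}, $H(t)\ge y(t)^2/(4t)$ and
\[
H'=\omega H+\chi n(n-2H)\ge-\alpha nH-\tfrac54H^2 .
\]
Since $\int_t^x\alpha n\le\alpha\eps_0\log(1/\alpha)\le\log2$, we obtain $1/H(x)\le2/H(t)+5x/2$. Now $H(x)=n(x)$, so
\[
\frac1{y(x)}\le\frac{16\alpha}{y(t)^2}+\frac52 .
\]
As $y(x)\le\eps_0<1/5$, it follows that $y(x)\ge y(t)^2/(32\alpha)$. Starting from $y(t)\ge64\alpha$ and iterating, we find that $y$ is unbounded. This is a contradiction.
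\end{proof}

\begin{lemma}\label{lem:large}
There is $R_0=R_0(\psi)$ such that, for all small $\alpha$, the solution is thermal whenever $\gamma\ge R_0\alpha$.
\end{lemma}

\begin{proof}
By \eqref{hazard}, $\exp(-\int_1^2\sigma)\ge\bar\psi(2)>0$. Choose $\gamma_0>0$ so small that, for $\gamma\le\gamma_0$, the data \eqref{init} are regular and $2n(1)<\eps_0$. For such $\gamma$, the equation $n'=(\omega-\rho-\sigma)n$ gives $n(2)\ge c\,\bar\psi(2)\gamma$, with an absolute constant $c>0$. Lemma~\ref{lem:phases}(b) therefore covers $R_0\alpha\le\gamma\le\gamma_0$.

For $\gamma\ge\gamma_0$, equation \eqref{steps} gives $1-w_I(2)\ge2\pi_0$, where $\pi_0\coloneqq\frac12\bar\psi(2)(1-e^{-\gamma_0})$. Let $t_1\le2$ be such that $1-w_I(t_1)=\pi_0$. Then $\bar T_{t_1}(1/\alpha)\ge\pi_0$ by \eqref{long}, and $m_I(t_1)\le C(\psi,\gamma_0)$ by \eqref{wbound}. Lemma~\ref{lem:basic}(b) applies for small $\alpha$. In addition, \eqref{hazard} gives $\int_1^{1/\alpha}\sigma\le-\log(\pi_0\bar\psi(2))$. Since $\gamma_0$ may be taken arbitrarily small, this proves the claim made in Remark~\ref{rem:order}.
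\end{proof}

\section{Convergence of the evolution over one generation}\label{sec:gen}
Let $\Ls\coloneqq L^1([0,\infty),(1+x)^p\dd x)$ and $\Bs\coloneqq\Ls\times L^1([1,\infty),x\,\dd x)$. We identify $g\in\Ls$ with $(g,0)\in\Bs$. The \emph{state at time $t$ in the unit $\tau$} of a solution of \eqref{sys} is the pair $(g,u)\in\Bs$ given by
\[
g(x)\coloneqq\alpha^{-1}\tau^2f_t(\tau x),\qquad u(x)\coloneqq\alpha^{-1/2}\,t\,\mu_t(tx).
\]
When a state is used as an initial condition, the values of $g$ below the cutoff $t/\tau$ are ignored.

We observe the system between two generations, when the old one has almost disappeared and the next one has hardly started to be removed. For this purpose we define $s=s(\alpha)$ by
\[
s^{p+1/2}=\alpha^{p-1}.
\]
Note that $s\to0$ and $\sqrt\alpha\le s$. The limiting maps are
\[
\Rs_rg(x)\coloneqq r^2\,\bar g(rx)^2,\qquad r>0 .
\]
They are bounded quadratic maps on $\Ls$, because $|\bar g(x)|\le\|g\|(1+x)^{-p}$. We extend them to $\Bs$ by $\Rs_r(g,u)\coloneqq(\Rs_rg,0)$.

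\begin{proposition}\label{prop:gen}
Fix $R>1$. Start \eqref{sys} at a time $t_0\in(0,1]$ from a complex state $(g,u)$ in the unit $1$, of norm at most $R$. For $\alpha$ small, depending only on $p$ and $R$, the solution exists on $[t_0,Rs/\alpha]$ and is holomorphic in $(g,u)$. The following estimates hold, with constants depending only on $p$ and $R$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item On this interval, $\chi=1+O(\sqrt\alpha)$ and $f_t=\alpha W(t)(g+\alpha b_t)\one_{(t,\infty)}$, where $W=1+O(\alpha)$ and
\[
\big\|\alpha^{-1}b_t(\cdot/\alpha)-\bar g^2\one_{(t_0,t)}\big\|=O(\sqrt s).
\]
\item For $r\in[1/R,R]$ and $\tau=r/\alpha$, the state at time $s\tau$ in the unit $\tau$ is within $O(\sqrt s)$ of $\one_{(t_0/r,\infty)}\Rs_rg$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Take $W\coloneqq\exp\int_{t_0}^t(\omega-2\rho)$. The first equation of \eqref{sys} becomes
\[
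b_t=\int_{t_0}^t\chi(v)W(v)\,\delta_{v/\alpha}*\big((g+\alpha b_v)\one_{(v,\infty)}\big)^{*2}\,\dd v .
\]
We use the norm $\|b\|_\alpha\coloneqq\int(1+\alpha x)^p|b|=\|\alpha^{-1}b(\cdot/\alpha)\|$, which is submultiplicative for convolution. For $\alpha v\le1$,
\begin{equation}\label{tail}
\|\delta_{v/\alpha}\|_\alpha=(1+v)^p,\qquad\|g\one_{(v,\infty)}\|_\alpha\le4R(1+v)^{-p}.
\end{equation}
Hence the leading term
\[
b_t^0\coloneqq\int_{t_0}^t\delta_{v/\alpha}*(g\one_{(v,\infty)})^{*2}\,\dd v
\]
satisfies $\|b_t^0\|_\alpha\le B\coloneqq16R^2/(p-1)$.

Consider the maximal subinterval of $[t_0,Rs/\alpha]$, starting at $t_0$, on which $\|b_t\|_\alpha\le B+1$, $|W|\le2$ and $M(t)\le t/2$. There $|n(t)|\le C\alpha((1+t)^{-p}+\alpha)$, so $t|n|$ and $\int|n|$ are both $O(\alpha)$. It follows that $W=1+O(\alpha)$, and \eqref{Mbound} gives
\begin{equation}\label{Msmall}
M(t)\le R\sqrt\alpha\,t_0+C\alpha t .
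\end{equation}
In particular $\chi=1+O(\sqrt\alpha)$. Expanding the convolution square and using \eqref{tail}, we get
\[
\|b_t-b_t^0\|_\alpha\le C\sqrt\alpha+C\int_0^{Rs/\alpha}\big(\alpha+\alpha^2(1+v)^p\big)\dd v\le C\big(\sqrt\alpha+s+\alpha^{1-p}s^{1+p}\big)=O(\sqrt s).
\]
For small $\alpha$, all three assumed bounds are strictly improved. They therefore hold on the whole interval, which gives existence and holomorphy.

It remains to identify $b_t^0$. We have
\[
\alpha^{-1}b_t^0(z/\alpha)=\iint g(x)g(y)\,\one_{\{t_0<z-\alpha(x+y)<t\wedge x\wedge y\}}\,\dd x\,\dd y .
\]
Without the shift $\alpha(x+y)$, the right-hand side would equal $\bar g(z)^2\one_{(t_0,t)}(z)$. For $x\le y$, the shift changes the indicator on a subset of $[0,x+2\alpha y]$ of measure at most $2\min\{x,2\alpha y\}$. The integral of $(1+z)^p$ over this set is at most $C\alpha(1+x)^p(1+y)^p$. Thus the shift contributes an error $O(\alpha)$, and (a) is proved.

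(b) Let $t=s\tau$. The first component of the state is
\[
W(t)\big(\tau^2g(\tau x)+\alpha\tau^2b_t(\tau x)\big)\one_{\{x>s\}} .
\]
By \eqref{tail}, the first term has norm $O(\alpha^{p-1}s^{-p})=O(\sqrt s)$. By (a), the second is within $O(\sqrt s)$ of $\Rs_rg(x)\one_{\{t_0<rx<t,\ x>s\}}$. Dropping the conditions $x>s$ and $rx<t$ costs $O(s+t^{1-p})=O(s)$. Finally, \eqref{Msmall} shows that the second component has norm $O(\alpha/s+\sqrt\alpha)=O(s)$.
\end{proof}

For $S\in\Bs$, consider the solution whose state at time $s$ in the unit $1$ is $S$. We denote by $\Psi_\tau(S)$ its state at time $s\tau$ in the unit $\tau$. The system \eqref{sys} is invariant under $(f_t,\mu_t)\mapsto(\tau^2f_{\tau t}(\tau\cdot),\tau\mu_{\tau t}(\tau\cdot))$. Hence $\Psi_\tau\circ\Psi_{\tau'}=\Psi_{\tau\tau'}$ wherever the left-hand side is defined. Also, $\Psi_\tau(S)$ is continuous in $\tau$.

For $t_0=s$, the indicator in Proposition~\ref{prop:gen}(b) can be dropped at a cost $O(s)$. Cauchy's estimates then give
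\begin{equation}\label{C2}
\Psi_{r/\alpha}-\Rs_r\longrightarrow0\quad\text{in $C^2$ on bounded subsets of $\Bs$, as }\alpha\to0,
\end{equation}
uniformly for $r$ in compact subsets of $(0,\infty)$.

\begin{corollary}\label{cor:decide}
Fix $R>1$ and let $\alpha$ be small. Suppose that a solution of \eqref{RG} has a state $(g,u)$ of norm at most $R$ at time $s\tau$ in some unit $\tau$. If $\int xg\le1/16$, the solution is insulating. If $\bar g(1)\ge65$, it is thermal.
\end{corollary}

\begin{proof}
We may take $\tau=1$. The solution is regular at time $s$, where $n=O(\alpha)$ and $nm_T=\alpha\int xg$. By Proposition~\ref{prop:gen}(a), $n(1)=\alpha(\bar g(1)+o(1))$. Now apply Lemma~\ref{lem:phases}.
\end{proof}

\section{The limiting map}\label{sec:limit}
Put $\Rs\coloneqq\Rs_{1/2}$ and $E_c(x)\coloneqq4c^2e^{-cx}$. Then $\Rs_rE_c=E_{2rc}$, so every $E_c$ is a fixed point of $\Rs$. We write $E\coloneqq E_1$ and $\dot E\coloneqq\partial_cE_c|_{c=1}=(2-x)E$.

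\subsection{Convergence to an exponential}
\begin{proposition}\label{prop:exp}
Let $g\in\Ls$ be nonnegative and nonzero. There exist $a_*,c\in(0,\infty)$ such that $\Rs^j(a_*g)\to E_c$ in $\Ls$ as $j\to\infty$.
\end{proposition}

\begin{proof}
Let $V_0\coloneqq\bar g$ and $V_{j+1}(x)\coloneqq\int_x^\infty V_j^2$. The tail of $\Rs^jg$ is $2^{-j}V_j(2^{-j}x)$. For $j\ge1$ put
\[
F_j\coloneqq V_j/V_j(0),\qquad h_j\coloneqq-F_j'(0),\qquad k_j\coloneqq2^j-1 .
\]
Note that $1/h_{j+1}=\int F_j^2$.

\emph{Step 1: convexity.} We claim that $F_j^{1/k_j}$ is convex. For $j=1$ this holds because $V_0$ is nonincreasing. Let $\varphi\ge0$ be convex and nonincreasing, and let $J(x)\coloneqq\int_x^\infty\varphi^m<\infty$. Bounding $\varphi$ below by its tangent gives $J\ge\varphi^{m+1}/((m+1)|\varphi'|)$ where $\varphi>0$. Equivalently $JJ''\ge\frac m{m+1}(J')^2$, which says that $J^{1/(m+1)}$ is convex. Taking $\varphi=F_j^{1/k_j}$ and $m=2k_j$ proves the claim by induction. It implies
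\begin{equation}\label{tangent}
F_j(x)\ge(1-h_jx/k_j)_+^{k_j}.
\end{equation}
Squaring and integrating gives $h_{j+1}/k_{j+1}\le h_j/k_j$. Thus $h_j/k_j$ decreases to a limit $c\ge0$.

\emph{Step 2: the limit is positive.} Let $\beta_j\coloneqq1+2^j(p-1)$. The recursion is monotone, so by induction
\[
l_j(1-h_1x)_+^{k_j}\le V_j(x)\le u_j(1+x)^{-\beta_j},
\]
where $l_1,u_1\in(0,\infty)$, $l_{j+1}=l_j^2/(h_1k_{j+1})$ and $u_{j+1}=u_j^2/\beta_{j+1}$. Since $k_j/\beta_j$ is bounded, $u_j/l_j\le C^{2^j}$ for some $C$. Therefore
\[
F_j(x)\le\big[C(1+x)^{-(p-1)}\big]^{2^j}.
\]
Choose $x_0>0$ with $C(1+x_0)^{-(p-1)/2}\le1/2$. Then $F_j(x_0)^{1/k_j}\le1/2$, and convexity gives $F_j(x)\le(1-x/(2x_0))^{k_j}$ on $[0,x_0]$. Hence $c\ge1/(2x_0)$. Combining the bounds on $[0,x_0]$ and $[x_0,\infty)$, we also find $\delta>0$ such that
\begin{equation}\label{dom}
F_j(2^{-j}x)\le(1+2^{-j}x)^{-\delta2^j}\qquad\text{for all }x\ge0,\ j\ge1 .
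\end{equation}

\emph{Step 3: the shape.} After replacing $x$ by $2^{-j}x$, the square of the lower bound in \eqref{tangent} converges to $e^{-2cx}$ in $L^1$. On the other hand,
\[
\int F_j(2^{-j}x)^2\,\dd x=\frac{2^j}{h_{j+1}}\to\frac1{2c}.
\]
Thus $F_j(2^{-j}x)^2\to e^{-2cx}$ in $L^1$. The right-hand side of \eqref{dom} decreases with $j$, and eventually decays faster than any given power of $x$. The convergence therefore holds in $\Ls$. Since $\Rs^{j+1}g$ is proportional to $F_j(2^{-j-1}x)^2$, we can write $\Rs^jg=A_jg_j$ with $A_j>0$ and $g_j\to E_c$.

\emph{Step 4: the amplitude.} We have $\Rs g_j=q_jg_{j+1}$, where $q_j\coloneqq A_{j+1}/A_j^2$. As $\Rs E_c=E_c$, it follows that $q_j\to1$. Hence $2^{-j}\log A_j$ converges, and we call its limit $-\log a_*$. Then
\[
\log\big(a_*^{2^j}A_j\big)=-\sum_{i\ge j}2^{j-i-1}\log q_i\to0 .
\]
Since $\Rs^j(a_*g)=a_*^{2^j}A_jg_j$, the proof is complete.
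\end{proof}

\subsection{The linearization}
Let $A\coloneqq D\Rs(E)$. It vanishes on the second factor of $\Bs$, and on $\Ls$ it is given by $Av(x)=2e^{-x/2}\bar v(x/2)$. In particular $AE=2E$ and $A\dot E=\dot E$.

\begin{lemma}\label{lem:spec}
There is a closed $A$-invariant subspace $\Ns$ such that $\Bs=\Rb E\oplus\Rb\dot E\oplus\Ns$ and the spectral radius of $A|_\Ns$ is at most $1/2$. Moreover, for $(r,S)$ near $(1/2,E)$,
\begin{equation}\label{DR}
\|D\Rs_r(S)-A\|\le C\big(|r-\tfrac12|+\|S-E\|\big).
\end{equation}
\end{lemma}

\begin{proof}
For $v\in\Ls$ put $U\coloneqq e^x\bar v$, so that $|U|\le\|v\|e^x$. The tail of $A^jv$ is $2^je^{-x}P^jU$, where
\[
PU(x)\coloneqq\int_0^\infty e^{-y}\,U\Big(\frac{x+y}2\Big)\dd y .
\]
The identity $(PU)'(x)=PU(x)-U(x/2)$ shows that $P^2U$ is $C^2$, with $|(P^2U)''|\le C\|v\|e^x$. For differentiable $U$ we also have $(PU)'=\frac12P(U')$. Furthermore, $P^j$ maps $e^x$ to $e^{x/2^j}\prod_{i=1}^j(1-2^{-i})^{-1}$. Hence
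\[
|(P^jU)''(x)|\le C4^{-j}\|v\|e^{x/2}\qquad\text{for }j\ge3 .
\]
By Taylor's formula, $A^jv$ lies within distance $C2^{-j}\|v\|$ of the plane spanned by $e^{-x}$ and $xe^{-x}$, that is, by $E$ and $\dot E$. Thus the operator induced by $A$ on the quotient by this plane has spectral radius at most $1/2$. The eigenvalues on the plane are $1$ and $2$, so the Riesz projections give the decomposition.

For \eqref{DR}, we use $D\Rs_r(g)v(x)=2r^2\bar g(rx)\bar v(rx)$. This operator is Lipschitz in $g$. At $g=E$ it is Lipschitz in $r$, because $\bar v$ has total variation at most $\|v\|$ and $\bar E$ decays exponentially.
\end{proof}

From now on all states are real. We write $v=\phi_0(v)E+\phi_1(v)\dot E+\Pi v$, with $\Pi v\in\Ns$, and put $Qv\coloneqq v-\phi_1(v)\dot E$. We switch to an equivalent norm for which
\[
\|v\|=\max\{|\phi_0(v)|,|\phi_1(v)|,\|\Pi v\|\}\qquad\text{and}\qquad\|A|_\Ns\|\le\tfrac34 .
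\]
Note that $\mathrm{Id}-A$ is invertible on $\ker\phi_1$.

\section{Proofs of Theorems~\ref{thm:cycle} and~\ref{thm:main}}\label{sec:proofs}
In this section, $o(1)$ refers to $\alpha\to0$ with all other parameters fixed.

\subsection{Construction of the cycle}
\begin{lemma}\label{lem:fixed}
For all small $\alpha$ there exist $\Lambda=\Lambda_\alpha$ and $S^1\in\Bs$ with $\Psi_\Lambda(S^1)=S^1$. They satisfy $2\alpha\Lambda\to1$ and $S^1\to E$ as $\alpha\to0$.
\end{lemma}

\begin{proof}
Fix a small $\delta>0$. For $|r-\frac12|\le\delta$ and $\|v\|\le\delta$, write
\[
\Psi_{r/\alpha}(E+v)=E+(2r-1)\dot E+Av+Z_r(v).
\]
By \eqref{C2}, \eqref{DR} and $\Rs_rE=E_{2r}$, we have $\|Z_r(0)\|\le C\delta^2+o(1)$, and $Z_r$ has Lipschitz constant at most $C\delta+o(1)$. Hence $v\mapsto(\mathrm{Id}-A)^{-1}QZ_r(v)$ is a contraction of the ball of radius $\delta$ in $\ker\phi_1$. Its fixed point $v_r$ is continuous in $r$, and
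\[
\Psi_{r/\alpha}(E+v_r)-(E+v_r)=\big(2r-1+\phi_1(Z_r(v_r))\big)\dot E .
\]
The coefficient on the right equals $2r-1+O(\delta^2)+o(1)$, so it vanishes for some $r$ with $|r-\frac12|\le\delta$. We take $\Lambda=r/\alpha$ and $S^1=E+v_r$, and let $\delta$ tend to $0$ slowly with $\alpha$.
\end{proof}

The state $S^1$ generates a solution $(f^*_t,\mu^*_t)$ of \eqref{sys} on $[s,s\Lambda]$. By scaling, it extends to a solution on $t>0$ which is invariant under dilation by $\Lambda$.

Put $\Phi\coloneqq\Psi_\Lambda$, and $S^c\coloneqq\Psi_{c\Lambda}(S^1)$ for $c\in[1/2,2]$. Since $\Phi$ commutes with $\Psi_{c\Lambda}$, the states $S^c$ form a continuous curve of fixed points of $\Phi$. By \eqref{C2}, $S^c=E_c+o(1)$ uniformly in $c$.

By \eqref{C2} and \eqref{DR}, $D\Phi(S^1)\to A$ in norm. So $D\Phi(S^1)$ has a simple real eigenvalue $\lambda_\alpha\to2$. We define
\[
\nu_\alpha\coloneqq\frac{\log\Lambda_\alpha}{\log\lambda_\alpha},
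\]
which is asymptotic to $\log_2(1/\alpha)$. The number $\lambda_\alpha$ is also an eigenvalue of each $D\Phi(S^c)$. Indeed, $D\Psi_{c\Lambda}(S^1)$ intertwines the two derivatives. It does not annihilate the eigenvector, because $\Psi_{\Lambda/c}\circ\Psi_{c\Lambda}=\Phi^2$.

\subsection{The dynamics near the cycle}
Fix a small $\eps>0$, and then take $\alpha$ small. By \eqref{C2} and \eqref{DR}, any two states $S,S'$ within distance $\eps$ of $E$ satisfy
\begin{equation}\label{lin}
\|\Phi(S)-\Phi(S')-A(S-S')\|\le C\eps\|S-S'\|,
\end{equation}
where $C$ does not depend on $\eps$ or $\alpha$. If $S$ and $S'$ are fixed points, then \eqref{lin} gives
\begin{equation}\label{flat}
\|Q(S-S')\|\le C\eps|\phi_1(S-S')| .
\end{equation}
Consequently, for $|z|\le\eps/2$ there is exactly one fixed point $\Theta(z)$ within distance $\eps$ of $E$ such that $\phi_1(\Theta(z)-E)=z$. It exists by the intermediate value theorem, and it is one of the $S^c$.

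We use the coordinates $S=\Theta(z)+v$, where $v=yE+w$ and $w\in\Ns$. By \eqref{lin} and \eqref{flat}, an orbit of $\Phi$ satisfies
\begin{equation}\label{coord}
z_{j+1}=z_j+O(\eps\|v_j\|),\qquad v_{j+1}=Av_j+O(\eps\|v_j\|).
\end{equation}
Suppose that $|z_0|\le\eps/10$ and $\|v_0\|\le\eps/10$. We say that the orbit \emph{exits} at the first step $j$ for which $|y_j|>\eps/10$. It exits \emph{upwards} or \emph{downwards} according to the sign of $y_j$.

Before the exit, \eqref{coord} has the following consequences.
\begin{itemize}
\item The bound $\|w_j\|\le\eps/10$ is preserved.
\item If $|y_j|<\|w_j\|$, then $\|w_{j+1}\|\le\frac45\|w_j\|$.
\item The inequality $|y_j|\ge\|w_j\|$ is preserved. Once it holds, $y_j$ keeps its sign and $|y_{j+1}|\ge\frac32|y_j|$.
\end{itemize}
Hence $\sum\|v_j\|=O(\eps)$ up to the exit, and $z_j$ moves by only $O(\eps^2)$. The orbit therefore stays in the region where \eqref{coord} is valid. If it never exits, it converges geometrically fast to some $\Theta(z_\infty)$.

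\begin{lemma}\label{lem:exit}
Fix $K\ge1$. If $\eps$ is small and $\alpha$ is then taken small, the following holds for every such orbit that comes from a solution of \eqref{RG}. An upward exit implies that the solution is thermal, and a downward exit that it is insulating. In both cases, $m_T/m_I\notin[\alpha/K,K\alpha]$ after a number of further steps depending only on $\eps$ and $K$.
\end{lemma}

\begin{proof}
At the exit, write the state as $a_0(E+e_0)$ with $\phi_0(e_0)=0$. Then $\|e_0\|\le2\eps$ and $|\log a_0|\ge\eps/20$, and $\log a_0$ has the sign of $y_j$.

We first iterate $\Rs$, writing the iterates as $a_i(E+e_i)$ with $\phi_0(e_i)=0$. The map $\Rs$ is quadratic and $\|A\|\le1$ on $\ker\phi_0$, so
\[
\log a_{i+1}=2\log a_i+O(\|e_i\|^2),\qquad\|e_{i+1}\|\le\|e_i\|+O(\|e_i\|^2).
\]
Let $B$ be a large constant depending on $K$, and let $k\coloneqq\lceil\log_2(40B/\eps)\rceil$. For small $\eps$ we get $\|e_k\|\le3\eps$ and $|\log a_k|\ge2^k(\eps/20-O(\eps^2))\ge B$, with the sign unchanged.

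Since $k$ does not depend on $\alpha$, the corresponding iterates of $\Phi$ stay bounded and differ from those of $\Rs$ by $o(1)$. Corollary~\ref{cor:decide} now gives the phase. The last claim follows from $nm_T=\alpha\int xg$ and $1\le1/(nm_I)\le1+\alpha$.
\end{proof}

\subsection{The critical point}\label{ss:critical}
Write $\gamma=\zeta\alpha$. By Lemma~\ref{lem:large}, we only need to consider $0<\zeta\le R_0$, and we may enlarge $R_0$. By \eqref{init}, the state at time $1$ is $\zeta\psi+o(1)$, uniformly for bounded complex $\zeta$. Proposition~\ref{prop:gen}, with $t_0=1$ and $r=1/2$, shows that after one generation the state is $\zeta^2g_\psi+o(1)$, where
\[
g_\psi(x)\coloneqq\tfrac14\bar\psi(x/2)^2\one_{\{x>2\}} .
\]

Let $a_*$ and $c$ be given by Proposition~\ref{prop:exp} for $g_\psi$, and put $G_j\coloneqq\Rs^{j-1}(a_*g_\psi)$. Then $G_j\to E_c$. In the notation of \eqref{rec}, the total mass of $G_j$ is $a_*^{2^{j-1}}2^{-j}N_j(0)$. Thus $c_\psi$ exists and equals $\sqrt{a_*}$. For every fixed $j$, the state after $j$ generations is
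\begin{equation}\label{orbit}
(\zeta/c_\psi)^{2^j}G_j+o(1).
\end{equation}
By Corollary~\ref{cor:decide}, for each $\delta>0$ and small $\alpha$, the solution is insulating if $\zeta\le c_\psi-\delta$ and thermal if $\zeta\ge c_\psi+\delta$.

Choose $J$ so large that $G\coloneqq\Rs_{1/(2c)}G_{J-1}$ satisfies $\|G-E\|\le\eps^2$. Let $S_0(\gamma)$ be the state after $J$ generations, where we use $r=1/(2c)$ in the last one. Let $\tau_0$ be its unit, which does not depend on $\gamma$, and put $S_j(\gamma)\coloneqq\Phi^j(S_0(\gamma))$. In terms of $a\coloneqq(\zeta/c_\psi)^{2^J}$, we have
\begin{equation}\label{S0}
S_0(\gamma)=aG+o(1)\qquad\text{in $C^1$, for }|a-1|\le\eps/20 .
\end{equation}
Here the convergence of the derivative comes from holomorphy in $\zeta$. The parameters outside this window are covered by the previous paragraph.

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)} and \textup{(iv)}]
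By \eqref{S0}, the coordinates of $S_0(\gamma)$ satisfy $y_0=a-1+O(\eps^2)$ and $|z_0|+\|w_0\|=O(\eps^2)$. The orbits from the two endpoints of the window therefore exit in opposite directions.

The set of parameters with an upward exit is open. Indeed, such an orbit cannot have $y_i=-\eps/10$ at an earlier step, so nearby orbits cannot exit downwards first. The same argument applies to downward exits. By connectedness, there is a parameter $\gamma_c$ in the window whose orbit never exits.

Let $\gamma\ne\gamma_c$ be in the window, and put $\Delta_j\coloneqq S_j(\gamma)-S_j(\gamma_c)$. By \eqref{S0}, $\Delta_0$ lies in the cone $\{\|\Delta\|=|\phi_0(\Delta)|\}$, and $\phi_0(\Delta_0)$ has the sign of $\gamma-\gamma_c$. By \eqref{lin}, the cone and this sign are preserved up to the exit, and $\|\Delta_{j+1}\|\ge\frac32\|\Delta_j\|$. Hence the orbit of $\gamma$ exits at a finite step $j(\gamma)$.

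By \eqref{flat},
\[
y_j(\gamma)-y_j(\gamma_c)=(1+O(\eps))\,\phi_0(\Delta_j).
\]
Since $|y_j(\gamma_c)|\le\eps/10$, the exit is upwards if $\gamma>\gamma_c$ and downwards if $\gamma<\gamma_c$. Lemma~\ref{lem:exit} now gives (i). Statement (iv) follows from (i) and the observation after \eqref{orbit}.
\end{proof}

\subsection{Convergence to the cycle}
\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)} and Theorem~\ref{thm:cycle}]
The states $S_j(\gamma_c)$ converge to $S^{c'}$ for some $c'$. Put $\tau\coloneqq\tau_0/c'$. By continuous dependence in \eqref{sys}, the dilates of the critical solution by $\tau\Lambda^j$ converge to $(f_t^*,\mu_t^*)$, locally uniformly in $t>0$. In particular $f^*\ge0$. The function $n^*$ is nonincreasing and positive at the times $s\Lambda^k$, $k\in\mathbb Z$, so it is positive everywhere. The thermal densities therefore converge in $L^1$ to $T_t^*\coloneqq f_t^*/n^*(t)$.

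The insulating densities are recovered from the locally finite sum
\[
I_t=\sum_{k\ge1}(-1)^{k-1}\,\delta_{(k-1)\alpha t}*(nX_t)^{*k}.
\]
They therefore converge locally uniformly to a function $I_t^*\ge0$. Their means are at most $1/n(t)$, which is bounded along the sequence. Hence $I^*_t$ is a probability density, and the convergence holds in $L^1$.

The rates $\rho=n\chi$ converge locally uniformly. The rates $\sigma$ converge in $L^1_{\mathrm{loc}}$, since $n\sigma=Wf_{t_0}(t)$ on $[t_0,2t_0]$. We can thus pass to the limit in the integrated form of \eqref{RG}. This shows that $(I^*,T^*)$ is a solution of \eqref{RG}, and proves (ii).

The pair $(I^*,T^*)$ is determined by $S^1$, so it does not depend on $\psi$. Applying the above to any one admissible $\psi$ gives the existence statement of Theorem~\ref{thm:cycle}. Finally, $S^1\to E$, so Proposition~\ref{prop:gen}(a) gives, for fixed $t>0$,
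\[
\chi^*(t)\to1\qquad\text{and}\qquad\alpha^{-1}f_t^*\to4e^{-x}\one_{\{x>t\}}\quad\text{in }L^1 .
\]
These are the stated limits. For a fixed point, $t\rho(t)$ would be constant.
\end{proof}

\subsection{The correlation length}
\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(iii)}]
We first compare $\xi(\gamma)$ with the exit step. By Proposition~\ref{prop:gen}(a), during a generation that starts at time $t_0$ from a state $(g,u)$ in the unit $1$,
\[
\frac{m_T(t)}{\alpha\,m_I(t)}=\int_t^\infty xg(x)\,\dd x+\int_{t_0}^tx\,\bar g(x)^2\,\dd x+o(1).
\]
For $g\ge0$, the sum of the two integrals is at most $C(\|g\|+\|g\|^2)$, and at least
\[
\min\Big\{\int_3^\infty xg,\ \int_1^3x\bar g^2\Big\}.
\]
This minimum is continuous in $g$. It is positive on the compact set consisting of $c_\psi\psi$, the $G_j$, $E_c$ and $E$, because these functions have unbounded support. Up to the exit, every generation starts from a state within $O(\eps)$ of this set. Hence there is $K_0(\psi)$, independent of $\eps$ and $\alpha$, such that $m_T/m_I\in[\alpha/K_0,K_0\alpha]$ up to the exit.

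Fix $K\ge K_0$, and choose $\eps$, $J$ and $\alpha$ in this order. Together with Lemma~\ref{lem:exit}, the previous paragraph gives
\begin{equation}\label{xi}
\xi(\gamma)\asymp\Lambda^{j(\gamma)} .
\end{equation}
Here and below, $\asymp$ denotes two-sided bounds with constants independent of $\gamma$.

Let $A_*\coloneqq D\Phi(S^{c'})$. Since $\|A_*-A\|\le C\eps$, the operator $A_*$ has exactly one eigenvalue near $2$, which must be $\lambda_\alpha$. Its left eigenvector $\phi_*$ can be normalized so that $\|\phi_*-\phi_0\|\le C\eps$. Hence $|\phi_*(\Delta)|\asymp\|\Delta\|$ in the cone. By \eqref{C2}, the second derivative of $\Phi$ is bounded near $E$. Thus, for $i<j(\gamma)$,
\[
\phi_*(\Delta_{i+1})=\lambda_\alpha\,\phi_*(\Delta_i)\Big(1+O\big(\|S_i(\gamma_c)-S^{c'}\|+\|\Delta_i\|\big)\Big).
\]
Each error term is $O(\eps)$. The first decreases geometrically and the second increases geometrically, so their sum over $i$ is bounded uniformly in $\gamma$. It follows that
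\[
\|\Delta_{j(\gamma)}\|\asymp\lambda_\alpha^{j(\gamma)}\|\Delta_0\|\asymp\lambda_\alpha^{j(\gamma)}|\gamma-\gamma_c| .
\]

As $\gamma\to\gamma_c$, we have $j(\gamma)\to\infty$, and so $y_{j(\gamma)}(\gamma_c)\to0$. Therefore $\|\Delta_{j(\gamma)}\|\asymp1$, and $\lambda_\alpha^{j(\gamma)}\asymp|\gamma-\gamma_c|^{-1}$. Combining this with \eqref{xi} and $\Lambda=\lambda_\alpha^{\nu_\alpha}$, we conclude that $\xi(\gamma)\asymp|\gamma-\gamma_c|^{-\nu_\alpha}$.
\end{proof}

\end{document}
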